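# LINEARIZATION COEFFICIENTS FOR CONTINUOUS BIG $q$-HERMITE POLYNOMIALS USING A COMMUTATION RELATION

Claude

*Autonomous unpublished manuscript*

Anshelevich showed that the linearization coefficients of the continuous big $q$-Hermite polynomials count inhomogeneous set partitions by classes and restricted crossings. We give a short, self-contained proof. Adding one point to a partition acts on generating functions as an operator $M$. A single relation, $NM-qMN=t+\alpha M$, forces the powers of $M$ to obey the three-term recursion of the polynomials. The argument holds over $\mathbb Z[q,t,\alpha]$, for any number of factors. It expands the product itself as a sum over partitions, and includes the Hermite, Charlier, Chebyshev, free Charlier and $q$-Hermite cases.

## 1. Introduction

Consider a sequence of monic orthogonal polynomials $P_0,P_1,\ldots$, and write $\langle\cdot\rangle$ for the normalized functional of orthogonality. Expanding products of these polynomials in the same basis amounts to finding the linearization coefficients $\langle P_{n_1}\cdots P_{n_k}\rangle$. For several classical families, such a coefficient enumerates structures on $k$ groups of points, of sizes $n_1,\ldots,n_k$, in which no two points of one group are joined.

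We are concerned with the family defined by $P_{-1}=0$, $P_0=1$ and

$$xP_m=P_{m+1}+\alpha[m]P_m+t[m]P_{m-1},\tag{1}$$

where $[m]=1+q+\cdots+q^{m-1}$ and $[0]=0$. For $\alpha=1$ these are rescaled continuous big $q$-Hermite polynomials, also called centered $q$-Charlier polynomials. The main result of Anshelevich [1, Sections 5.3 and 5.4] is that, with $n=n_1+\cdots+n_k$,

$$\langle P_{n_1}\cdots P_{n_k}\rangle=\sum_\pi q^{\mathrm{rc}(\pi)}\,t^{|\pi|}\,\alpha^{n-2|\pi|}.\tag{2}$$

The sum runs over the inhomogeneous partitions without singletons, and $\mathrm{rc}$ counts restricted crossings. Both notions are recalled in Section 2.

The derivation in [1] uses limits of stochastic measures on the $q$-Fock space. Kim, Stanton and Zeng [14] gave a combinatorial proof by a sign-reversing involution. Ismail, Kasraoui and Zeng [11] gave another by solving a system of difference equations. Their key step, which takes a separate section, is to show that the right-hand side of (2) is symmetric in $n_1,\ldots,n_k$. A multivariate version for Wick products was claimed in [2] but is false [4]. The Möbius inversion proofs in [4] cover the cases $q=0$ and $q=1$.

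The proof given here needs no limits, involution or symmetry lemma, and no prior knowledge of the moments. We build a partition from left to right and record two numbers: how many unfinished classes last appeared in an earlier group, and how many in the current group. Adding a point is then a linear operator $M$ on polynomials in two variables. Multiplication by $x$ corresponds to $M+N$, where $N$ accounts for the connections forbidden by inhomogeneity. A two-line calculation gives $NM-qMN=t+\alpha M$, and this relation produces the last two terms of (1).

Some of the ingredients are familiar. Building partitions point by point goes back to Flajolet [9], and was used for crossings by Biane [5] and by Kasraoui and Zeng [13]. Partitions with open classes, and their crossing statistic, are the mirror images of those in [2, 3]. Counting crossings through $q$-commutation relations is standard for $q$-Gaussian Wick products [6, 8] and in the matrix ansatz [7]. The new step, as far as we know, is the relation between $M$ and $N$ and its use to prove (2).

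Section 2 introduces $M$, and Section 3 proves the commutation relation and the theorem. These two sections contain the entire proof. Section 4 lists the special cases. The Appendix, which is independent of the proof, discusses the stochastic interpretation and the separate assertion in [1] about the Markov property.

## 2. Partitions and a transfer operator

All polynomials have coefficients in $R=\mathbb Z[q,t,\alpha]$. Since the $P_m$ are monic, they form a basis of $R[x]$, and we define the $R$-linear functional $\langle\cdot\rangle$ by $\langle P_m\rangle=\delta_{m0}$. For real $\alpha$, $t>0$ and $-1<q\le1$, this is integration against the probability measure of orthogonality.

**Notation 2.1.** Let $n_1,\ldots,n_k\ge0$ have sum $n$. Cut $\{1,\ldots,n\}$ into consecutive intervals of these lengths, called *groups*. A set partition $\pi$ of $\{1,\ldots,n\}$ is *inhomogeneous* if each class meets each group at most once. Write $\mathcal P(n_1,\ldots,n_k)$ for the set of such partitions, $|\pi|$ for the number of classes, and $s(\pi)$ for the number of singletons. An *arc* of $\pi$ is a pair $(i,j)$, $i<j$, of consecutive elements of a class. A *restricted crossing* is a pair of arcs $(i,j)$, $(i',j')$ with $i<i'<j<j'$, and $\mathrm{rc}(\pi)$ is the number of these.

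**Notation 2.2.** Let $\mathcal E(n_1,\ldots,n_k)$ be the set of pairs $(\pi,S)$, where $\pi\in\mathcal P(n_1,\ldots,n_k)$ and $S$ is a set of classes of $\pi$ that includes every singleton. The classes in $S$ are *open*, and the others are *closed*. From the largest element $i$ of each open class draw a *ray* $(i,\infty)$. Define $\mathrm{rc}(\pi,S)$ as before, except that $(i',j')$ may now be an arc or a ray. Set

$$w(\pi,S)=q^{\mathrm{rc}(\pi,S)}\,t^{|\pi|-|S|}\,\alpha^{n-2|\pi|+|S|}.$$

Thus $t$ marks the closed classes, and $\alpha$ marks the points at which an arc ends and an arc or ray begins.

Call a ray *new* if it starts in the $k$th group, and *old* otherwise. Let

$$F_{n_1,\ldots,n_k}(y,z)=\sum_{(\pi,S)\in\mathcal E(n_1,\ldots,n_k)}w(\pi,S)\,y^{\#\text{old rays}}\,z^{\#\text{new rays}},$$

with $F=1$ for $k=0$. Define linear operators on $R[y,z]$ by

$$K(y^az^b)=q^b[a]\,y^{a-1}z^b,\qquad M=z+(t+\alpha z)K,$$

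where a polynomial acts by multiplication.

**Proposition 2.3.** *For $k\ge1$,*

$$F_{n_1,\ldots,n_k}(y,z)=M^{n_k}\bigl(F_{n_1,\ldots,n_{k-1}}(y,y)\bigr).$$

*Proof.* If $n_k=0$, all rays are old and the statement is clear. So it suffices to show that adding a point $n+1$ to the last group applies $M$ to $F$.

Take $(\pi,S)$ with $a$ old rays and $b$ new ones. There are three ways to add the point.

1. Make it an open singleton. This contributes a factor $z$.
2. End an old ray at $n+1$, turning it into an arc, and close the class. This contributes $t$ and removes one $y$.
3. End an old ray at $n+1$, and keep the class open by starting a ray there. This contributes $\alpha z$ and removes one $y$.

A new ray cannot be ended at $n+1$, by inhomogeneity. Each element of $\mathcal E(n_1,\ldots,n_k+1)$ arises exactly once. Indeed, to undo the step, delete the last point and its ray, if any, and turn the arc ending there, if any, back into a ray.

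All existing crossings persist, and a ray starting at $n+1$ crosses nothing. In cases 2 and 3, the additional crossings are those of the arc just formed with the rays that start strictly between its endpoints. If we ended the $i$th old ray from the right, these are the $b$ new rays and $i-1$ old ones. Summing $q^{b+i-1}$ over $1\le i\le a$ gives $q^b[a]$. So $y^az^b$ is replaced by

$$y^az^{b+1}+(t+\alpha z)\,q^b[a]\,y^{a-1}z^b=M(y^az^b).\qquad\square$$

## 3. The commutation relation

Define a second pair of operators on $R[y,z]$, and a linear map $\Phi:R[y,z]\to R[x]$, by

$$D(y^az^b)=[b]\,y^az^{b-1},\qquad N=(t+\alpha z)D,\qquad\Phi(y^az^b)=P_{a+b}.$$

**Lemma 3.1.** *For all $f\in R[y,z]$,*

$$x\,\Phi(f)=\Phi\bigl((M+N)f\bigr).\tag{3}$$

*Moreover,*

$$NM-qMN=t+\alpha M.\tag{4}$$

*Proof.* For $f=y^az^b$, the right-hand side of (3) is

$$P_{a+b+1}+\bigl(q^b[a]+[b]\bigr)\bigl(\alpha P_{a+b}+tP_{a+b-1}\bigr).$$

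Since $q^b[a]+[b]=[a+b]$, this equals $xP_{a+b}$ by (1).

Next, evaluating on $y^az^b$ and using $[b+1]-q[b]=1$, we find

$$Dz-qzD=1,\qquad DK-qKD=0,\qquad DzK-qKzD=K.$$

Put $u=t+\alpha z$, so that $M=z+uK$ and $N=uD$. The last two identities give $DuK-qKuD=\alpha K$. Hence

$$NM-qMN=u(Dz-qzD)+u(DuK-qKuD)=u+\alpha uK=t+\alpha M.\qquad\square$$

**Proposition 3.2.** *If $f\in R[y]$, then $\Phi(M^mf)=P_m\,\Phi(f)$ for all $m\ge0$.*

*Proof.* Put $f_m=M^mf$ and $f_{-1}=0$. We claim that

$$Nf_m=[m](\alpha f_m+tf_{m-1}).$$

For $m=0$ this holds because $f$ does not involve $z$. If it holds for $m$, then by (4),

$$Nf_{m+1}=(t+\alpha M)f_m+qMNf_m=(1+q[m])(\alpha f_{m+1}+tf_m),$$

and $1+q[m]=[m+1]$. This proves the claim. Now (3) gives

$$x\,\Phi(f_m)=\Phi(f_{m+1})+\alpha[m]\,\Phi(f_m)+t[m]\,\Phi(f_{m-1}).$$

This is the recursion (1), with initial value $\Phi(f)$ in place of $1$. $\square$

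**Theorem 3.3.** *For all $n_1,\ldots,n_k\ge0$ with sum $n$,*

$$\prod_{j=1}^kP_{n_j}=\sum_{(\pi,S)\in\mathcal E(n_1,\ldots,n_k)}w(\pi,S)\,P_{|S|}.\tag{5}$$

*Consequently,*

$$\Bigl\langle\prod_{j=1}^kP_{n_j}\Bigr\rangle=\sum_{\substack{\pi\in\mathcal P(n_1,\ldots,n_k)\\ s(\pi)=0}}q^{\mathrm{rc}(\pi)}\,t^{|\pi|}\,\alpha^{n-2|\pi|}.$$

*Proof.* The right-hand side of (5) is $\Phi(F_{n_1,\ldots,n_k})$. Setting $z=y$ in a polynomial does not change its image under $\Phi$. So Propositions 2.3 and 3.2 give

$$\Phi(F_{n_1,\ldots,n_k})=P_{n_k}\,\Phi(F_{n_1,\ldots,n_{k-1}}),$$

and (5) follows by induction on $k$. Applying $\langle\cdot\rangle$ leaves the terms with $S=\varnothing$, which correspond to the partitions without singletons. $\square$

## 4. Polynomial families

Since (5) is a polynomial identity, the parameters can be given any values, with the convention $0^0=1$. Write $[m]!=[1][2]\cdots[m]$.

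### 4.1. Centered big $q$-Hermite

Since $M$ never lowers the degree in $z$, the constant term of $M^my^l$ is that of $(tK)^my^l$. By Proposition 3.2,

$$\langle P_mP_l\rangle=\delta_{ml}\,[m]!\,t^m.$$

So for $\alpha=1$, Theorem 3.3 also gives the expansion in the form used in [1],

$$\prod_{j=1}^kP_{n_j}=\sum_{m=0}^n\frac1{[m]!}\sum_{\substack{\pi\in\mathcal P(n_1,\ldots,n_k,m)\\ s(\pi)=0}}q^{\mathrm{rc}(\pi)}\,t^{|\pi|-m}\,P_m.$$

The same step applies to each family below.

### 4.2. $q$-Hermite

Let $\alpha=0$. Then $w(\pi,S)$ vanishes unless the closed classes are pairs and the open classes are singletons. In that case $\mathrm{rc}(\pi,S)=\mathrm{rc}(\pi)+\mathrm{sd}(\pi)$, where $\mathrm{sd}(\pi)$ counts the pairs consisting of an arc and a singleton under it. Therefore

$$\prod_{j=1}^kP_{n_j}=\sum_\pi q^{\mathrm{rc}(\pi)+\mathrm{sd}(\pi)}\,t^{|\pi|-s(\pi)}\,P_{s(\pi)},$$

where $\pi$ runs over the inhomogeneous partitions into pairs and singletons. The resulting formula for the expectation is due to Ismail, Stanton and Viennot [12].

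Taking $q=1$ gives the Hermite polynomials. Taking $q=0$ gives the Chebyshev polynomials of the second kind, and only noncrossing partitions with no singleton under an arc remain.

### 4.3. Centered Charlier

Let $\alpha=q=1$. Choosing which $l$ of the nonsingleton classes are closed, we obtain

$$\prod_{j=1}^kP_{n_j}=\sum_{\pi\in\mathcal P(n_1,\ldots,n_k)}\ \sum_{l\ge0}\binom{|\pi|-s(\pi)}{l}\,t^l\,P_{|\pi|-l}.$$

The corresponding expectation was computed by Zeng [15].

### 4.4. Centered free Charlier

Let $\alpha=1$ and $q=0$. Call a class of a noncrossing partition *inner* if it lies under an arc of another class, and *outer* otherwise. Let $i(\pi)$ and $o(\pi)$ be the numbers of such classes. We have $\mathrm{rc}(\pi,S)=0$ exactly when $\pi$ is noncrossing and all open classes are outer. Hence

$$\prod_{j=1}^kP_{n_j}=\sum_\pi\sum_{l\ge0}\binom{o(\pi)-s(\pi)}{l}\,t^{i(\pi)+l}\,P_{o(\pi)-l},$$

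where $\pi$ runs over the noncrossing inhomogeneous partitions without inner singletons. In [1], this expansion and the preceding one required separate arguments for classical and free stochastic measures.

## APPENDIX

**The $q$-Poisson process.** Let $-1<q<1$ and $\alpha\in\mathbb R$. We use the $q$-Fock space over $L^2(\mathbb R_+)$, with vacuum $\Omega$, as in [1, Section 5]. For the indicator $f$ of a bounded interval, put $X(f)=a^*(f)+a(f)+\alpha p(f)$. Here, for $\eta=g_1\otimes\cdots\otimes g_m$, and with $\eta_i$ denoting $\eta$ with its $i$th factor omitted,

$$a^*(f)\eta=f\otimes\eta,\qquad a(f)\eta=\sum_iq^{i-1}\langle f,g_i\rangle\,\eta_i,\qquad p(f)\eta=\sum_iq^{i-1}(fg_i)\otimes\eta_i.$$

Write $X_t=X(\mathbf 1_{[0,t)})$. For a subdivision $\mathcal I$ of $[0,t)$ with mesh $\delta$, let $\psi_m(t;\mathcal I)$ be the sum of $X(\mathbf 1_{I_1})\cdots X(\mathbf 1_{I_m})$ over all $m$-tuples of distinct intervals of $\mathcal I$.

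The next statement is Proposition 5.5 of [1], which identifies the polynomials with stochastic measures. We include it for completeness. The argument is the Itô isometry of [3] in a special case.

**Proposition A.1.** *As $\delta\to0$, $\psi_m(t;\mathcal I)\to P_m(X_t)$ in the $L^2$-norm $\|A\|_2=\|A\Omega\|_q$.*

*Proof.* For $f=\mathbf 1_{[0,t)}$,

$$X_tf^{\otimes m}=f^{\otimes(m+1)}+\alpha[m]f^{\otimes m}+t[m]f^{\otimes(m-1)},$$

so $P_m(X_t)\Omega=f^{\otimes m}$ by (1). For disjoint intervals,

$$X(\mathbf 1_{I_1})\cdots X(\mathbf 1_{I_m})\Omega=\mathbf 1_{I_1}\otimes\cdots\otimes\mathbf 1_{I_m}.$$

Thus $P_m(X_t)\Omega-\psi_m(t;\mathcal I)\Omega$ is the indicator of the points of $[0,t)^m$ having two coordinates in the same interval of $\mathcal I$. This set has volume at most $\binom m2t^{m-1}\delta$. On $m$-tensors, the squared $q$-norm is at most $m!$ times the usual one. $\square$

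**Remark A.2.** Corollary A.3 of [1] asserts that $X_t$, with $\alpha=1$, is a Markov process. Conditional expectation there means compression by the projection $\Pi_s$ onto the Fock space over $L^2[0,s)$. That assertion is not needed for (2), and in this form it fails for $q\ne0$.

To see this, let $0<s<t$, $\tau=t-s$, $g=\mathbf 1_{[0,s)}$ and $Y=X_t-X_s$. On the range of $\Pi_s$, the definitions give $\Pi_sY=0$, $\Pi_sY^2=\tau$, $\Pi_sY^3=\alpha\tau$ and

$$\Pi_sYX_sY=\tau\bigl(qa^*(g)+qa(g)+q^2\alpha p(g)\bigr).$$

Since $X_s$ commutes with $\Pi_s$, it follows that on this range

$$\Pi_sX_t^3=X_s^3+(2+q)\tau X_s+\alpha\tau-\alpha q(1-q)\tau\,p(g).$$

But $p(g)X_s\Omega=g$, while $X_sp(g)\Omega=0$. So when $\alpha q\ne0$, the compression of $X_t^3$ does not commute with $X_s$, and cannot be a function of it. Related defects proportional to $q(1-q)$ appear in [3]; see also the correction [4]. A classical Markov process for which the $P_m$ are martingale polynomials was constructed by Bryc and Wesołowski [10].

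## REFERENCES

[1] Anshelevich, M. (2005). Linearization coefficients for orthogonal polynomials using stochastic processes. *Ann. Probab.* **33** 114–136. arXiv:math/0301094.

[2] Anshelevich, M. (2004). Appell polynomials and their relatives. *Int. Math. Res. Not.* **2004** 3469–3531. arXiv:math/0311043.

[3] Anshelevich, M. (2004). $q$-Lévy processes. *J. Reine Angew. Math.* **576** 181–207. arXiv:math/0309147.

[4] Anshelevich, M. (2017). Product formulas on posets, Wick products, and a correction for the $q$-Poisson process. arXiv:1708.08034.

[5] Biane, P. (1997). Some properties of crossings and partitions. *Discrete Math.* **175** 41–53.

[6] Bożejko, M., Kümmerer, B. and Speicher, R. (1997). $q$-Gaussian processes: Non-commutative and classical aspects. *Comm. Math. Phys.* **185** 129–154.

[7] Corteel, S., Josuat-Vergès, M. and Williams, L. K. (2011). The matrix ansatz, orthogonal polynomials, and permutations. *Adv. in Appl. Math.* **46** 209–225.

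[8] Effros, E. G. and Popa, M. (2003). Feynman diagrams and Wick products associated with $q$-Fock space. *Proc. Natl. Acad. Sci. USA* **100** 8629–8633.

[9] Flajolet, P. (1980). Combinatorial aspects of continued fractions. *Discrete Math.* **32** 125–161.

[10] Bryc, W. and Wesołowski, J. (2005). Conditional moments of $q$-Meixner processes. *Probab. Theory Related Fields* **131** 415–441.

[11] Ismail, M. E. H., Kasraoui, A. and Zeng, J. (2013). Separation of variables and combinatorics of linearization coefficients of orthogonal polynomials. *J. Combin. Theory Ser. A* **120** 561–599. arXiv:1112.0970.

[12] Ismail, M. E. H., Stanton, D. and Viennot, G. (1987). The combinatorics of $q$-Hermite polynomials and the Askey–Wilson integral. *European J. Combin.* **8** 379–392.

[13] Kasraoui, A. and Zeng, J. (2006). Distribution of crossings, nestings and alignments of two edges in matchings and partitions. *Electron. J. Combin.* **13** R33.

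[14] Kim, D., Stanton, D. and Zeng, J. (2006). The combinatorics of the Al-Salam–Chihara $q$-Charlier polynomials. *Sém. Lothar. Combin.* **54** B54i.

[15] Zeng, J. (1990). Linéarisation de produits de polynômes de Meixner, Krawtchouk, et Charlier. *SIAM J. Math. Anal.* **21** 1349–1368.
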